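\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rot}{\intercal}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Pro}[1]{\mathbb{P}\left[\,#1\,\right]}

\title{\bf Linear-Sized Spectral Sparsification\\ by Repeated Sampling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Sun that linear-sized spectral sparsifiers can be found in almost-linear time. The proof also improves their bounds: for every integer $q\geq 10$ we obtain $O(n/\eps^2+qn/\eps)$ edges in $\Ot(q\,m\,n^{1/q})$ time, with no dependence on $\eps$ in the runtime.

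The algorithm averages a fixed number of unbiased random samples of the edges. Its analysis is one second-order estimate of a barrier potential, applied to a whole sample at once. No optimization routine, partial coloring or recursion is involved.

\vspace{0.4cm}
\textbf{keywords:} spectral sparsification, barrier functions, random sampling
\end{abstract}

\section{Introduction}

Many graph algorithms begin by replacing their input with a sparse graph that behaves in the same way. Cut sparsifiers~\cite{BK96} retain the weight of every cut, and the spectral sparsifiers of Spielman and Teng~\cite{ST11} retain the entire Laplacian quadratic form. Precisely, if $G$ is a weighted undirected graph with $n$ vertices and $m$ edges, then a reweighted subgraph $G'$ is a \emph{$(1+\eps)$-spectral sparsifier} of $G$ when
\[
(1-\eps)L_G\preceq L_{G'}\preceq(1+\eps)L_G .
\]

Spielman and Srivastava~\cite{SS11} reached $O(n\log n/\eps^2)$ edges in nearly-linear time with one round of independent sampling. Batson, Spielman and Srivastava~\cite{BSS12} removed the logarithm by adding edges one at a time between two moving barriers, and Allen-Zhu, Liao and Orecchia~\cite{ALO15} brought the cost of this down to almost-quadratic. The first almost-linear time construction is due to Lee and Sun~\cite{LS15}. For integers $q\geq10$ and $0<\eps\leq1/120$, it yields $O(qn/\eps^2)$ edges in $\Ot(q\,m\,n^{5/q}/\eps^{4+4/q})$ time, with constant probability.

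Three later algorithms achieve $O(n/\eps^2)$ edges in $\Ot(m/\eps^{O(1)})$ time. Lee and Sun~\cite{LS17} select each batch of edges with a semidefinite program. Jambulapati, Reis and Tian~\cite{JRT24} compute partial colorings, whose existence comes from a Gaussian measure bound. The simplest of the three is the recent sign descent of Vaughn~\cite{Vau26}, which takes $\Ot(m/\eps^3)$ time. It proves by a barrier argument that a good direction exists, makes this uniform over all small sets of frozen edges, finds a partial coloring by descent on a smoothed norm with estimated gradients, and repeats this in phases.

We show that the theorem of~\cite{LS15} needs much less. It follows, with better bounds, from repeating the sampling of Spielman and Srivastava and updating the probabilities between rounds.

\begin{thm}\label{thm:graph}
Let $q\geq10$ be an integer and $0<\eps\leq1$. There is a randomized algorithm that takes a weighted undirected graph with $n$ vertices and $m$ edges, runs in $\Ot(q\,m\,n^{1/q})$ time, and with probability at least $2/3$ returns a $(1+\eps)$-spectral sparsifier with $O(n/\eps^2+qn/\eps)$ edges.
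\end{thm}

As usual, the graph statement is derived from one about sums of rank-1 matrices.

\begin{thm}\label{thm:general}
Let $q\geq10$ be an integer and $0<\eps\leq1$. Suppose that the columns $v_1,\dots,v_m$ of $V\in\R^{n\times m}$ satisfy $\sum_i v_iv_i^{\rot}\preceq I$, and that a vector can be multiplied by $V$ or $V^{\rot}$ in time $\tau\geq m+n$. There is a randomized algorithm that runs in $\Ot(q\,n^{1/q}\,\tau)$ time and, with probability at least $4/5$, returns $s\in\R^m_{\geq0}$ with $O(n/\eps^2+qn/\eps)$ nonzero entries such that
\[
\Big\|\sum_{i=1}^m (s_i-1)\,v_iv_i^{\rot}\Big\|\leq\eps .
\]
\end{thm}

Since $n/\eps^2+qn/\eps\leq 2qn/\eps^2$, Theorem~\ref{thm:graph} contains Theorem~1.1 of~\cite{LS15}. For explicitly given vectors we have $\tau=O(mn)$, so Theorem~\ref{thm:general} contains Theorem~1.2 of~\cite{LS15}, whose runtime is $\Ot(q\,m\,n^{\omega-1+3/q}/\eps^2)$ for the matrix multiplication exponent $\omega\geq2$.

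For constant $\eps$ our algorithm, like that of~\cite{LS15}, trades size against time, and it does not recover the nearly-linear bounds of~\cite{LS17,JRT24,Vau26}. For $\eps\leq1/\ln n$ the trade-off disappears. The two regimes together give the following bound, which we have not seen in the literature.

\begin{cor}\label{cor:all}
For every $0<\eps<1$, a $(1+\eps)$-spectral sparsifier with $O(n/\eps^2)$ edges can be found with constant probability in $m\log^{O(1)}m$ time.
\end{cor}

Most of our ingredients are known. The barriers come from~\cite{BSS12}, and sampling in batches with barrier-dependent probabilities comes from~\cite{LS15}. Cohen, Musco and Pachocki~\cite{CMP16} use a separate barrier-dependent coin for each vector. The exponential potential, and the idea of measuring a step against the \emph{square} of the distance to the barrier, come from~\cite{LS17}. Our contribution is to center the batch and to pay for the second-order term with its variance instead of its norm, as explained in Section~\ref{sec:algo}. The outside results used for the two theorems are the Golden--Thompson inequality, the matrix Bennett inequality, the Johnson--Lindenstrauss lemma and, for graphs, a Laplacian preconditioner.

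\paragraph{Preliminaries}
The Laplacian of $G$ is $L_G=\sum_{i=1}^m b_ib_i^{\rot}$, where an edge $i$ of weight $w_i$ with endpoints $a,a'$ has $b_i=\sqrt{w_i}\,(e_a-e_{a'})$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\preceq$ for the positive semi-definite order. The notation $\Ot$ hides factors polylogarithmic in $m$, $n$ and $q$. Runtimes count arithmetic operations on real numbers.

\section{Algorithm}\label{sec:algo}

This section describes the algorithm behind Theorem~\ref{thm:general}. Zero vectors are never sampled and contribute nothing, so we assume that every $v_i\neq0$.

\subsection{Overview of Our Approach}

The discussion in this subsection is informal. We draw $T$ unbiased samples of $\sum_i v_iv_i^{\rot}$, one after another, and return their average. Let $X$ be the error accumulated so far, divided by $\eps$. However the sampling probabilities are chosen, $X$ is a martingale. We use this freedom to keep $X$ between barriers $-uI$ and $uI$, while $u$ grows from $1/2$ to $1$ in steps of $\gamma=1/(2T)$.

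Consider the gap $M=uI-X$ to the upper barrier, with potential $\tr\exp(M^{-1})$. If one iteration changes $X$ by $\Delta$, the new gap is $M-MZM$ with $Z=M^{-1}(\Delta-\gamma I)M^{-1}$. When $\|Z\|\leq1/4$, the potential grows by at most
\[
\tr\left(\exp(M^{-1})\,(Z+8Z^2)\right).
\]
Moving the barrier gives $\Ex{Z}=-\gamma M^{-2}$. Sampling $v_i$ with probability proportional to $v_i^{\rot}M^{-2}v_i$ bounds the variance of $Z$ by a multiple of the same matrix $M^{-2}$. With $O(n/\eps^2)$ samples in total this multiple is a small fraction of $\gamma$, so the potential does not grow in expectation.

In~\cite{LS17} the quadratic term is bounded through the norm of the batch. That requires relative norm $O(\eps)$, which is enforced by a semidefinite program. Here a constant norm is enough, and independent sampling provides it. If each sampled vector moves $Z$ by $O(1/q)$, then about $q$ of them must act together to break the condition $\|Z\|\leq1/4$. This is unlikely once $T$ is about $q\,n^{1/q}\log^2 n$, whatever $\eps$ is. In particular, we never have to follow the vectors of a batch one at a time, or adapt the batch size to the spectrum, as is done in~\cite{LS15}.

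\subsection{Algorithm Description}

All parameters are fixed in advance:
\begin{equation}\label{eq:par}
\kappa\triangleq\ln(300n),\quad
T\triangleq\left\lceil 22\,q\,\kappa^2n^{1/q}\right\rceil,\quad
\gamma\triangleq\frac1{2T},\quad
\mu\triangleq\frac1{\eps T},\quad
\theta\triangleq\min\left\{\frac{\eps}{32},\frac1{16q}\right\}.
\end{equation}
The algorithm stores only a weight vector $s$. Its value after $j$ iterations determines \emph{state $j$}, which consists of
\[
X_j\triangleq\frac1\eps\sum_{i=1}^m\Big(s_i-\frac jT\Big)v_iv_i^{\rot},\qquad
u_j\triangleq\frac12+j\gamma,\qquad
M_{j,\pm}\triangleq u_jI\mp X_j .
\]
When both gaps $M_{j,\pm}$ are positive definite, the \emph{score} of $v_i$ is
\[
R_i\triangleq\|M_{j,+}^{-1}v_i\|^2+\|M_{j,-}^{-1}v_i\|^2 .
\]
Estimates $r_1,\dots,r_m$ are called \emph{valid} if $R_i\leq r_i\leq6R_i$ for all $i$.

\begin{algorithm}[ht]
\caption{Sparsification by repeated sampling}\label{alg:main}
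\begin{algorithmic}[1]
\State $s\gets0$;
\For{$j=0,\dots,T-1$}
\State Compute estimates $r_1,\dots,r_m$ of the scores in state $j$ (Lemma~\ref{lem:estimate});
\State Independently for each $i$, with probability $p_i\triangleq\min\{1,\mu r_i/\theta\}$, add $1/(Tp_i)$ to $s_i$;
\EndFor
\State \textbf{Return} $s$;
\end{algorithmic}
\end{algorithm}

\section{Analysis}

We will use two consequences of~\eqref{eq:par}:
\begin{equation}\label{eq:par2}
\theta\mu\leq\frac{\gamma}{16},\qquad \gamma\kappa^2\leq\frac1{16}.
\end{equation}
If both gaps in state $j$ are positive definite, its potential is
\[
\Phi_j\triangleq\tr\exp\big(M_{j,+}^{-1}\big)+\tr\exp\big(M_{j,-}^{-1}\big).
\]
We call the state \emph{safe} if, in addition, $\Phi_j\leq300n$. State $0$ is safe, as $\Phi_0=2\ce^2n\leq15n$. A safe state satisfies
\begin{equation}\label{eq:safe}
\kappa^{-1}I\preceq M_{j,\pm}\preceq2I,\qquad
\sum_{i=1}^mR_i\leq\tr M_{j,+}^{-2}+\tr M_{j,-}^{-2}\leq300n .
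\end{equation}
Indeed, $\exp(\|M_{j,\pm}^{-1}\|)\leq\Phi_j\leq\ce^{\kappa}$, and the two gaps add up to $2u_jI\preceq2I$. The bound on the scores uses $\sum_iv_iv_i^{\rot}\preceq I$ and $x^2\leq\ce^x$ for $x\geq0$.

Section~\ref{sec:single} treats one iteration, Section~\ref{sec:guarantee} the whole run, and Section~\ref{sec:main} the runtime and the case of graphs.

\subsection{Analysis of a Single Iteration}\label{sec:single}

Throughout this subsection we condition on a safe state $j$ and on valid estimates, and we omit the index $j$ from the gaps. Let $\xi_i\in\{0,1\}$ indicate whether $v_i$ is sampled, and put
\[
\Delta\triangleq X_{j+1}-X_j=\mu\sum_{i=1}^m\Big(\frac{\xi_i}{p_i}-1\Big)v_iv_i^{\rot},\qquad
Y_\pm\triangleq M_\pm^{-1}\Delta M_\pm^{-1}.
\]
Let $\mathcal E$ be the event that $\|Y_+\|\leq1/8$ and $\|Y_-\|\leq1/8$. To show that $\mathcal E$ is likely we use the following tail bound.

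\begin{lem}[Matrix Bennett Inequality, \cite{Tropp12}]\label{lem:bennett}
Let $Y_1,\dots,Y_m$ be independent symmetric $n\times n$ random matrices with mean zero, $\|Y_i\|\leq\rho$, and $\|\sum_i\Ex{Y_i^2}\|\leq\sigma^2$. Then, for all $t>0$,
\[
\Pro{\Big\|\sum_iY_i\Big\|\geq t}\leq2n\left(\frac{\ce\,\sigma^2}{\rho\,t}\right)^{t/\rho}.
\]
\end{lem}

This is Theorem~6.1 of~\cite{Tropp12}, applied to $\pm\sum_iY_i$ and weakened by $(1+x)\ln(1+x)-x\geq x\ln(x/\ce)$.

\begin{lem}\label{lem:batch}
We have $\Ex{Y_\pm}=0$, $\ \Ex{Y_\pm^2}\preceq\frac{\gamma}{16}M_\pm^{-2}$, and $\Pro{\mathcal E}\geq1-\frac1{20T}$.
\end{lem}

\begin{proof}
Fix a sign and drop it from the notation. With $y_i=M^{-1}v_i$, the matrix $Y$ is the sum of the independent mean-zero matrices $Y_i=\mu(\xi_i/p_i-1)y_iy_i^{\rot}$. If $p_i=1$ then $Y_i=0$. Otherwise $\mu\|y_i\|^2/p_i=\theta\|y_i\|^2/r_i\leq\theta$. Both $|\xi_i/p_i-1|$ and $\Ex{(\xi_i/p_i-1)^2}$ are at most $1/p_i$, so in either case
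\[
\|Y_i\|\leq\theta,\qquad \Ex{Y_i^2}\preceq\theta\mu\,y_iy_i^{\rot}.
\]
Since $\sum_iy_iy_i^{\rot}\preceq M^{-2}$, the variance bound follows from~\eqref{eq:par2}.

Now apply Lemma~\ref{lem:bennett} for both signs, with $\rho=1/(16q)$, $t=1/8$ and $\sigma^2=\gamma\kappa^2/16$. Write $a=11q\kappa^2$, so that $\ce\sigma^2/(\rho t)=4\ce q\kappa^2/T\leq a/T\leq\frac12n^{-1/q}$. Then $\mathcal E$ fails with probability at most
\[
4n\Big(\frac aT\Big)^{2q}
\leq\frac{4na}{T}\Big(\frac{1}{2n^{1/q}}\Big)^{2q-1}
=\frac{88}{T}\cdot\frac{q}{4^q}\cdot\frac{\kappa^2}{n^{1-1/q}}
\leq\frac1{20T},
\]
because $q/4^q\leq10^{-5}$ for $q\geq10$, and $\kappa^2\leq33\,n^{0.9}$ for $n\geq1$.
\end{proof}

Next we bound the change in the potential. The deterministic estimate below is a second-order variant of the one in~\cite[Section~3.1]{LS17}. Its proof is in Section~\ref{sec:potential}.

\begin{lem}\label{lem:taylor}
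Let $0\prec M\preceq2I$, and let $Z$ be symmetric with $\|Z\|\leq1/4$. Then $M'=M-MZM$ is positive definite, and
\[
\tr\exp\big(M'^{-1}\big)\leq\tr\left(\exp\big(M^{-1}\big)\,(I+Z+8Z^2)\right).
\]
\end{lem}

\begin{lem}\label{lem:decrease}
On the event $\mathcal E$, both gaps in state $j+1$ are positive definite. Moreover,
\[
\Ex{\Phi_{j+1}\mathbf 1_{\mathcal E}}\leq\Phi_j .
\]
\end{lem}

\begin{proof}
Fix a sign, and write $M=M_\pm$ and $Z=\pm Y_\pm-\gamma M^{-2}$. The new gap is
\[
M'=M+\gamma I\mp\Delta=M-MZM .
\]
By \eqref{eq:par2} and \eqref{eq:safe} we have $\gamma M^{-2}\preceq I/16$. Hence $\|Z\|\leq1/4$ on $\mathcal E$, and Lemma~\ref{lem:taylor} applies there. The upper bound in that lemma is nonnegative for every symmetric $Z$, as $1+z+8z^2>0$ for all real $z$. We may therefore drop the indicator after applying it:
\[
\Ex{\tr\exp\big(M'^{-1}\big)\mathbf 1_{\mathcal E}}\leq
\tr\left(\exp\big(M^{-1}\big)\big(I+\Ex{Z}+8\,\Ex{Z^2}\big)\right).
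\]
Lemma~\ref{lem:batch} gives
\[
\Ex{Z}=-\gamma M^{-2},\qquad
\Ex{Z^2}=\Ex{Y_\pm^2}+\gamma^2M^{-4}\preceq\frac\gamma8M^{-2}.
\]
Thus $\Ex{Z}+8\,\Ex{Z^2}\preceq0$, and the expectation above is at most $\tr\exp(M^{-1})$. Adding the two signs completes the proof.
\end{proof}

\subsection{Analysis of the Approximation Guarantee}\label{sec:guarantee}

The estimates are supplied by a Neumann series and a random projection, as shown in Section~\ref{sec:implementation}.

\begin{lem}\label{lem:estimate}
There is a randomized procedure that, in any state, returns nonnegative numbers $r_1,\dots,r_m$ in $\Ot(\tau)$ time. If the state is safe, they are valid with probability at least $1-\frac1{20T}$.
\end{lem}

\begin{lem}\label{lem:run}
With probability at least $4/5$, the output of Algorithm~\ref{alg:main} satisfies $\|\sum_i(s_i-1)v_iv_i^{\rot}\|\leq\eps$ and has $O(n/(\eps\theta))$ nonzero entries.
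\end{lem}

\begin{proof}
Call iteration $j$ \emph{regular} if state $j$ is safe, the estimates are valid, and $\mathcal E$ occurs. Let $J$ be the first iteration that is not regular, with $J=T$ if there is none. By Lemma~\ref{lem:decrease}, $\Phi_j$ is defined for all $j\leq J$. Set
\[
\Psi_j=\begin{cases}
\Phi_j&\text{if } j\leq J,\\
\Phi_J&\text{if } j>J\text{ and state $J$ is not safe},\\
0&\text{if } j>J\text{ and state $J$ is safe}.
\end{cases}
\]
This is a nonnegative supermartingale. Indeed, if $J\geq j$ and state $j$ is safe, then $\Psi_{j+1}$ equals $\Phi_{j+1}$ when iteration $j$ is regular and $0$ otherwise, so Lemma~\ref{lem:decrease} applies. In all other cases $\Psi_{j+1}=\Psi_j$. Hence $\Ex{\Psi_T}\leq15n$. We now exclude three events.
\begin{itemize}
\item State $J$ is not safe. Then $\Psi_T>300n$, which has probability at most $1/20$ by Markov's inequality.
\item State $J$ is safe and $J<T$. By Lemmas~\ref{lem:batch} and~\ref{lem:estimate} and a union bound over the iterations, this has probability at most $1/10$.
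\item The iterations that have a safe state and valid estimates draw more than $36000\,n/(\eps\theta)$ samples in total. By~\eqref{eq:safe}, each of them draws $\sum_ip_i\leq1800\,\mu n/\theta$ samples in expectation. As $T\mu=1/\eps$, Markov's inequality bounds the probability by $1/20$.
\end{itemize}
Outside these events every iteration is regular, $s$ has at most $36000\,n/(\eps\theta)$ nonzero entries, and state $T$ is safe. In particular $\|X_T\|<u_T=1$, which is the claimed error bound.
\end{proof}

\subsection{Proof of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:run}, and note that $1/\theta\leq32/\eps+16q$. There are $T=\Ot(q\,n^{1/q})$ iterations, and each takes $\Ot(\tau)$ time by Lemma~\ref{lem:estimate}.
\end{proof}

Theorem~\ref{thm:general} asks only for $\sum_iv_iv_i^{\rot}\preceq I$. As in~\cite{Vau26}, it is therefore enough to normalize a graph approximately. We do so with a sparse Cholesky factorization.

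\begin{lem}[Kyng and Sachdeva~\cite{KS16}]\label{lem:cholesky}
Let $L$ be the Laplacian of a connected weighted graph. In $O(m\log^3n)$ time one can compute an ordering of the vertices, a unit lower triangular matrix $K$ with $O(m\log^3n)$ nonzero entries, and a nonnegative diagonal matrix $D$ such that, in this ordering, $L\preceq KDK^{\rot}\preceq3L$ with probability at least $9/10$.
\end{lem}

We have doubled their factorization, which lies between $\frac12L$ and $\frac32L$, and cut their algorithm off at a constant multiple of its expected runtime.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We may assume that $G$ is connected. Otherwise, delete isolated vertices, join the components by a tree of bridges, and remove the bridges from the output. This is harmless, since shifting a vector by a constant on each component makes the bridges contribute zero and does not affect any other edge.

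Apply Lemma~\ref{lem:cholesky} to $L=L_G$, and suppose that it succeeds. Let $F=(D^{\dagger})^{1/2}K^{-1}$, where $D^\dagger$ is the pseudoinverse, and let $v_i=Fb_i$. Then
\[
\sum_iv_iv_i^{\rot}=FLF^{\rot}\preceq FKDK^{\rot}F^{\rot}\preceq I .
\]
A product with $V$ or $V^{\rot}$ takes one triangular solve and one pass over the edges, so $\tau=\Ot(m)$. Run Theorem~\ref{thm:general} with accuracy $\eps/3$, and let $G'$ give edge $i$ the weight $s_iw_i$. The size and the runtime are as claimed, and both steps succeed with probability at least $\frac9{10}\cdot\frac45>\frac23$.

Given $x\in\R^n$, put $y=D^{1/2}K^{\rot}x$. Then $DK^{\rot}(x-F^{\rot}y)=0$, so $x-F^{\rot}y$ lies in the kernel of $L$ and is orthogonal to every $b_i$. Hence $b_i^{\rot}x=v_i^{\rot}y$, and
\[
\big|x^{\rot}(L_{G'}-L)x\big|=\Big|\sum_i(s_i-1)(v_i^{\rot}y)^2\Big|
\leq\frac\eps3\|y\|^2=\frac\eps3\,x^{\rot}KDK^{\rot}x\leq\eps\,x^{\rot}Lx. \qedhere
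\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $\eps\leq1/\ln n$, use Theorem~\ref{thm:graph} with $q=\max\{10,\lceil\ln n\rceil\}$, so that $n^{1/q}\leq\ce$ and $q=O(1/\eps)$. Otherwise use~\cite[Theorem~1]{JRT24}. It finds a sparsifier with $O(n/\eps^2)$ edges, with high probability, in time $m\,\eps^{-3.5}\log^{O(1)}(m/\eps)$, and in this range that is $m\log^{O(1)}m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach03} D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.}, 66(4):671--687, 2003.

\bibitem{ALO15} Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. In \emph{STOC}, 2015.

\bibitem{BSS12} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6):1704--1721, 2012.

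\bibitem{BK96} A.~A. Bencz\'ur and D.~R. Karger. Approximating $s$-$t$ minimum cuts in $\Ot(n^2)$ time. In \emph{STOC}, 1996.

\bibitem{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{CMP16} M.~B. Cohen, C.~Musco, and J.~Pachocki. Online row sampling. In \emph{APPROX/RANDOM}, 2016. arXiv:1604.05448.

\bibitem{JRT24} A.~Jambulapati, V.~Reis, and K.~Tian. Linear-sized sparsifiers via near-linear time discrepancy theory. In \emph{SODA}, 2024. arXiv:2305.08434.

\bibitem{KS16} R.~Kyng and S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. In \emph{FOCS}, 2016. arXiv:1605.02353.

\bibitem{LS15} Y.~T. Lee and H.~Sun. Constructing linear-sized spectral sparsification in almost-linear time. In \emph{FOCS}, 2015. arXiv:1508.03261.

\bibitem{LS17} Y.~T. Lee and H.~Sun. An SDP-based algorithm for linear-sized spectral sparsification. In \emph{STOC}, 2017. arXiv:1702.08415.

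\bibitem{SS11} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 40(6):1913--1926, 2011.

\bibitem{ST11} D.~A. Spielman and S.-H. Teng. Spectral sparsification of graphs. \emph{SIAM J. Comput.}, 40(4):981--1025, 2011.

\bibitem{Tropp12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\bibitem{Vau26} T.~Vaughn. Linear-size spectral sparsification by sign descent. arXiv:2611.27907, 2026.

\end{thebibliography}

\section{Omitted Proofs}

\subsection{Estimate of the Potential Function}\label{sec:potential}

We need two standard facts about symmetric matrices (see~\cite{Bha97}). First, $A\preceq B$ implies $\tr\ce^A\leq\tr\ce^B$. Second, the Golden--Thompson inequality states that $\tr\ce^{A+B}\leq\tr(\ce^A\ce^B)$.

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Since $MZM\preceq M^2/4\preceq M/2$, we have $M'\succeq M/2\succ0$. It follows that $MM'^{-1}M\preceq2M\preceq4I$. Applying the resolvent identity twice,
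\[
M'^{-1}=M^{-1}+Z+Z\,(MM'^{-1}M)\,Z\preceq M^{-1}+Z+4Z^2 .
\]
The two facts above now give
\[
\tr\exp\big(M'^{-1}\big)\leq\tr\left(\exp\big(M^{-1}\big)\exp\big(Z+4Z^2\big)\right).
\]
If $|z|\leq1/4$, then $y=z+4z^2$ satisfies $|y|\leq2|z|\leq1/2$, and so $\ce^y\leq1+y+y^2\leq1+z+8z^2$. Hence $\exp(Z+4Z^2)\preceq I+Z+8Z^2$, and the lemma follows.
\end{proof}

\subsection{Implementation of the Algorithm}\label{sec:implementation}

Estimating scores by a random projection goes back to~\cite{SS11}, and it was combined with power series in~\cite{ALO15,LS15}. We use the Johnson--Lindenstrauss lemma in the following form~\cite{Ach03}. For $N$ fixed vectors and $0<\beta<1/2$, let $Q$ have $k=O(\log(N/\beta))$ rows and independent uniform entries $\pm1/\sqrt k$. With probability at least $1-\beta$, each of the vectors $y$ satisfies $\frac12\|y\|^2\leq\|Qy\|^2\leq\frac32\|y\|^2$.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
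We omit the index $j$. Let $d=\lceil2\kappa\rceil$, draw $Q$ as above with $N=2m$ and $\beta=1/(20T)$, and return
\[
r_i=3\left(\|QP_+v_i\|^2+\|QP_-v_i\|^2\right),\qquad\text{where}\quad
P_\pm=\frac1u\sum_{t=0}^{d-1}\Big(\pm\frac Xu\Big)^t .
\]
The vectors $QP_\pm v_i$ are the rows of $V^{\rot}P_\pm Q^{\rot}$. The matrix $X$ is the product of $V$, a known diagonal matrix and $V^{\rot}$, so multiplying a vector by it takes $O(\tau)$ time. The total cost is $O(kd\tau)=\Ot(\tau)$.

In a safe state, \eqref{eq:safe} and $u\leq1$ give $\|X/u\|\leq1-1/\kappa$, and hence $\|(X/u)^d\|\leq\ce^{-2}<1/7$. Since $P_\pm=(I-(\pm X/u)^d)M_\pm^{-1}$, we obtain
\[
\tfrac67\,\|M_\pm^{-1}v_i\|\leq\|P_\pm v_i\|\leq\tfrac87\,\|M_\pm^{-1}v_i\| .
\]
With probability at least $1-1/(20T)$, the projection succeeds on all $2m$ vectors $P_\pm v_i$. In that case $\frac{54}{49}R_i\leq r_i\leq\frac{288}{49}R_i$ for every $i$, so the estimates are valid.
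\end{proof}

\end{document}
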